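\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\tc}{\tilde c}
\newcommand{\tu}{\tilde u}
\newcommand{\trho}{\tilde\rho}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\title{Sensitivity of an Inverse Problem for the Wave Equation with Arbitrary Caustics and Rough Velocity Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bao and Zhang proved that two non-trapping velocity fields with sufficiently close dynamic Dirichlet-to-Neumann (DDtN) maps are equal, provided that one is smooth and fold-regular, the other is close to it in $H^{17/2}$, and an unspecified finite number of orthogonality conditions hold. We obtain the following. (1) The conclusion holds in every dimension $d\ge2$ without fold-regularity or closeness, under a single explicit orthogonality condition. (2) It extends to bounded measurable fields, with observability in place of non-trapping. (3) For infinite observation time it holds for all bounded measurable fields, trapping or not, as soon as the unitary Cayley transforms of the two maps are at distance less than $2$, the largest possible value. (4) For infinite observation time, a constant background in any dimension and a simple background in the plane are isolated among all bounded measurable fields equal to one in a fixed boundary layer, with no orthogonality condition.
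\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded convex domain whose boundary $\Gamma$ is smooth and positively curved, and let $\nu$ be the outer unit normal. A velocity field $c$ and a boundary source $f$ generate the wave
\begin{equation}\label{wave}
c^{-2}u_{tt}-\Delta u=0\ \text{ in }\Omega,\qquad u|_{t=0}=u_t|_{t=0}=0,\qquad u|_\Gamma=f .
\end{equation}
One measures the DDtN map $\Lambda_cf=\p_\nu u|_\Gamma$. We ask when closeness of $\Lambda_c$ and $\Lambda_{\tc}$, as operators from $H^1$ to $L^2$, forces the exact equality $c=\tc$.

For smooth fields, uniqueness goes back to Belishev \cite{B87}, and H\"older stability for generic simple metrics is due to Stefanov and Uhlmann \cite{SU05}. Liu and Oksanen \cite{LO} obtained stable reconstruction from observability assumptions. Bao and Zhang \cite{BZ} found that approximate data can give exact conclusions. They showed that non-trapping fields with close DDtN maps have the same scattering relation. Their main result on the velocity field, \cite[Theorem 3.3]{BZ}, stated for $d=3$, concludes that $c=\tc$ under three more hypotheses:
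\begin{enumerate}
\item[(H1)] $c$ is smooth and fold-regular, which restricts its caustics;
\item[(H2)] $\tc$ is close to $c$ in $H^{17/2}(\Omega)$;
\item[(H3)] $\nabla(\ln c^2-\ln\tc^2)$ is orthogonal to some finite dimensional space $\mathfrak L$ depending on $c$.
\end{enumerate}
No bound for $\dim\mathfrak L$ is given. Hypotheses of the same kind appear in their work on anisotropic metrics \cite{BZ2}. Stefanov, Uhlmann and Vasy \cite{SUV} localized the result on the scattering relation. They proved $c=\tc$ without (H1)--(H3) when $d\ge3$, both fields are smooth, and $c$ admits a strictly convex foliation. For lens rigidity on smooth surfaces with conjugate points, see the recent preprint \cite{Surf}. The arguments of \cite{BZ,SUV} follow the rays of both fields and then invert a geodesic X-ray transform. They therefore need regularity of both fields and a geometric condition beyond non-trapping.

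We use no X-ray inversion. Our starting point is that close DDtN maps give equal volumes, and that the volume is a strictly convex function of $\ln c$. A supporting hyperplane then meets the set of competitors only at $c$. This short argument shows that \cite[Theorem 3.3]{BZ} holds without (H1) and (H2), in every dimension, and with $\dim\mathfrak L=1$. Combining Santal\'o's formula with a convexity inequality is an idea familiar from Croke's work on conformal boundary rigidity \cite{Croke}.

Most of the paper concerns fields that are merely bounded and measurable, so that there are no rays. We recover the volume by counting eigenvalues, in two ways. In finite time we use an energy identity of the type used in the boundary control method. In infinite time we follow the signature of a Hermitian form as the frequency grows. The closest earlier result to this second count is the signed Weyl law of Lakshtanov and Vainberg \cite{LV} for transmission eigenvalues of smooth media with a jump at the boundary, which also detects a difference of volumes. A third count, of the independent waves that can cross a hypersurface, removes the orthogonality condition for certain backgrounds. It is suggested by the Landauer--Sharvin picture of conduction channels.

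We do not remove the last scalar condition for general backgrounds with caustics. Note also that our space $\mathfrak L$ is not the one constructed in \cite{BZ}. Theirs comes from the kernel of an X-ray transform and may be trivial for particular fields, while ours is always a line.

Section 2 fixes the setting and Section 3 states the four theorems. They are proved in Sections 4 to 7. The Appendix contains two multiplier estimates.

\medskip
Our conventions are the following.
\begin{enumerate}
\item Inner products $\langle\cdot,\cdot\rangle$ are linear in the first entry. Unmarked norms of functions are $L^2$ norms, and $\|\cdot\|_A$ is the $L^2$ norm over $A$.
\item A tilde marks objects that belong to $\tc$. Equality of fields means equality almost everywhere.
\item $\omega_n$ is the volume of the unit ball of $\R^n$. We write $A\lesssim B$ for $A\le CB$, where $C$ may change from line to line.
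\end{enumerate}

\section{Preliminaries}

Put $r(x)=\operatorname{dist}(x,\Gamma)$ for $x\in\bar\Omega$ and $\Omega_\e=\{r>\e\}$. The function $r$ is concave. Fix $\e_0>0$ so small that $r$ is smooth on $\{r\le\e_0\}$.

\begin{definition}
A velocity field is a positive measurable function $c$ on $\Omega$ with $c,c^{-1}\in L^\infty$. Its volume is $\Vol(c)=\int_\Omega c^{-d}dx$. The class $\mathfrak B$ consists of the fields equal to one outside $\Omega_{\e_0}$. The admissible class $\mathfrak A=\mathfrak A(M_0,\e_0,\Omega,T)$ of \cite{BZ} consists of the fields with $\supp(c-1)\subset\Omega_{\e_0}$, $c\ge M_0^{-1}$ and $\|c\|_{C^3}\le M_0$, such that all unit speed geodesics of $c^{-2}dx^2$ leave $\Omega$ within time $T$.
\end{definition}

Let $\e_1>0$ be the constant of \cite[Section 2]{BZ}. Its value plays no role here. Set $T_1=T+\e_1$ and $Y=(0,T_1)\times\Gamma$. We use the norm of \cite{BZ},
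\[
\|\cdot\|_*=\|\cdot\|_{H^1_0((0,3\e_1/4)\times\Gamma)\to L^2(Y)} .
\]
For $c\in\mathfrak B$, the map $\Lambda_c:H_0^1(Y)\to L^2(Y)$ is bounded; see Appendix \ref{app1}. A partition of unity in time and translation invariance give
\begin{equation}\label{norms}
\|(\Lambda_c-\Lambda_{\tc})f\|_{Y}\le C(T,\e_1)\|\Lambda_c-\Lambda_{\tc}\|_*\|f\|_{H^1(Y)},\qquad f\in C_0^\infty(Y).
\end{equation}

Let $k_j^2$, with $k_j>0$, be the Dirichlet eigenvalues of $-c^2\Delta$. Let $e_j$ be real eigenfunctions, orthonormal in $L^2(c^{-2}dx)$, and put $N_c(k)=\#\{j:k_j\le k\}$. By the Weyl law of Birman and Solomyak \cite{BS} (see also \cite{BNR}), every velocity field satisfies
\begin{equation}\label{weyl}
\lim_{k\to\infty}k^{-d}N_c(k)=(2\pi)^{-d}\omega_d\Vol(c),
\end{equation}
and the same holds for the Neumann eigenvalues.

Over infinite time the DDtN map is unbounded, because its Fourier transform $\Lambda_c(k)$ has poles at the $k_j$. We pass to its Cayley transform. For any velocity field, $k>0$ and $g\in L^2(\Gamma)$, the problem
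\begin{equation}\label{imp}
\Delta u+k^2c^{-2}u=0\ \text{ in }\Omega,\qquad \p_\nu u-iku=g\ \text{ on }\Gamma
\end{equation}
has a unique solution in $H^1(\Omega)$. Indeed, it is Fredholm of index zero, and its solutions satisfy $\Im\int_\Gamma\bar u\,\p_\nu u=0$. If $g=0$, the Cauchy data therefore vanish, and $u=0$ by unique continuation. The same identity shows that
\[
R_c(k)g=(\p_\nu u+iku)|_\Gamma
\]
preserves the norm of $L^2(\Gamma)$. Since $R_c(k)-I$ is compact, $R_c(k)$ is unitary. Away from the poles, $R_c(k)=(\Lambda_c(k)+ik)(\Lambda_c(k)-ik)^{-1}$. We always have $\|R_c(k)-R_{\tc}(k)\|\le2$.

Our substitute for (H3) is the scalar inequality
\begin{equation}\label{side}
\int_\Omega(\ln c-\ln\tc)\,c^{-d}\,dx\ge0 .
\end{equation}
Let $\mathfrak L_c\subset L^2(\Omega_{\e_0},\R^d)$ be the line spanned by $\nabla\psi_c$, where $\Delta\psi_c=c^{-d}$ in $\Omega$ and $\psi_c|_\Gamma=0$. For $c,\tc\in\mathfrak A$, integration by parts shows that $\nabla(\ln c^2-\ln\tc^2)\perp\mathfrak L_c$ exactly when equality holds in \eqref{side}.

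\section{Statement of the main results}

\subsection{Sensitivity with arbitrary caustics}

\begin{thm}\label{thm1}
Let $d\ge2$ and $c\in\mathfrak A$. There is $\delta>0$ such that every $\tc\in\mathfrak A$ with $\|\Lambda_c-\Lambda_{\tc}\|_*\le\delta$ satisfies $\Vol(\tc)=\Vol(c)$. If in addition $\nabla(\ln c^2-\ln\tc^2)\perp\mathfrak L_c$, or more generally if \eqref{side} holds, then $\tc=c$.
\end{thm}

One consequence has no side condition: the DDtN map jumps at every admissible field, in every direction.

\begin{cor}\label{cor1}
Let $c$ and $\delta$ be as above, and let $F\not\equiv0$. There is at most one $s\ne0$ for which $\tc=ce^{sF}$ belongs to $\mathfrak A$ and satisfies $\|\Lambda_c-\Lambda_{\tc}\|_*\le\delta$.
\end{cor}

\subsection{Sensitivity for bounded measurable velocity fields}

In the absence of rays, we express non-trapping in terms of waves.

\begin{definition}
A field $c\in\mathfrak B$ is $K$-observable if there is $k_0$ such that every finite sum $w=\sum_{k_j>k_0}a_je^{ik_jt}e_j$ satisfies
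\[
\sum k_j^2|a_j|^2\le K\int_0^{T+\e_1/2}\!\!\int_\Gamma|\p_\nu w|^2 .
\]
\end{definition}

Smooth fields in $\mathfrak A$ have this property for some $K$ by \cite{BLR}. See \cite{DE} for observability with coefficients that are only continuous.

\begin{thm}\label{thm2}
There is $C_0=C_0(\Omega,\e_0,\e_1,T)$ with the following property. Let $c\in\mathfrak B$ be $K$-observable, let $\tc\in\mathfrak B$ be arbitrary, and suppose that
\[
\|\Lambda_c-\Lambda_{\tc}\|_*\le (C_0K^2)^{-1}.
\]
Then $\Vol(c)\le\Vol(\tc)$. Moreover, $\tc=c$ in each of the following cases:
\begin{enumerate}
\item $\tc$ is also $K$-observable and \eqref{side} holds;
\item $\int_\Omega(\tc^{-p}-c^{-p})\,c^{p-d}\,dx\le0$ for some $p>d$.
\end{enumerate}
\end{thm}

In the second case, one scalar inequality is the only further assumption on $\tc\in\mathfrak B$.

\begin{rmk}
For fixed $T$, some assumption on $c$ is necessary. If $c$ is so small that waves do not reach some ball by time $T_1$, then $c$ can be changed in that ball without changing the data, even subject to finitely many linear conditions.
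\end{rmk}

\subsection{Sensitivity in the presence of trapping}

For infinite observation time, no assumption on the fields is needed, even near $\Gamma$.

\begin{thm}\label{thm3}
Let $c$ and $\tc$ be any two velocity fields. If $\|R_c(k)-R_{\tc}(k)\|<2$ for all sufficiently large $k$, then $\Vol(\tc)=\Vol(c)$. If \eqref{side} also holds, then $\tc=c$.
\end{thm}

The threshold is optimal, since the distance never exceeds $2$.

\subsection{Sensitivity without orthogonality}

A smooth field $c\in\mathfrak B$ is called simple if the metric $c^{-2}dx^2$ on $\bar\Omega$ is non-trapping and has no conjugate points.

\begin{thm}\label{thm4}
Suppose that $c\equiv1$, or that $d=2$ and $c$ is simple. There is $\delta=\delta(\Omega,\e_0,c)>0$ such that every $\tc\in\mathfrak B$ with
\begin{equation}\label{close}
\limsup_{k\to\infty}\|R_c(k)-R_{\tc}(k)\|<\delta
\end{equation}
is equal to $c$.
\end{thm}

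Here $\tc$ may be discontinuous or trapping, and $\delta$ does not depend on its upper and lower bounds.

\section{Proof of Theorem \ref{thm1}}

All four theorems end with the same convexity argument.

\begin{lem}\label{convex}
Let $c,\tc$ be velocity fields, and put $m_p=\int_\Omega((c/\tc)^p-1)c^{-d}dx$, so that $m_d=\Vol(\tc)-\Vol(c)$. Then $\tc=c$ in each of the following cases:
\begin{enumerate}
\item $m_d\le0$ and \eqref{side} holds;
\item $m_p\le0\le m_q$ for some $p>q>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $t^d-1-d\ln t$ and $q(t^p-1)-p(t^q-1)$ are positive for $0<t\ne1$ and vanish at $t=1$. Substitute $t=c/\tc$ and integrate against $c^{-d}dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $S_-^*\Gamma$ be the set of inward unit covectors on $\Gamma$. For $(x_0,\xi_0)\in S^*_-\Gamma$, let $l(x_0,\xi_0)$ be the travel time of the corresponding ray and $\mathfrak S_c(x_0,\xi_0)=(x_1,\xi_1)$ its exit covector. By \cite[Theorem 3.1]{BZ}, there is $\delta>0$ such that $\mathfrak S_{\tc}=\mathfrak S_c$ whenever $\tc\in\mathfrak A$ and $\|\Lambda_c-\Lambda_{\tc}\|_*\le\delta$.

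The first variation formula reads $dl=\xi_1\cdot dx_1-\xi_0\cdot dx_0$. Hence $l-\tilde l$ is constant on the connected set $S_-^*\Gamma$. Nearly tangential rays miss $\Omega_{\e_0}$, so the constant is zero. Both fields are non-trapping, and Santal\'o's formula gives
\[
|S^{d-1}|\Vol(c)=\int_{S_-^*\Gamma}l\,|\xi_0\cdot\nu|\,d\xi_0\,dx_0=|S^{d-1}|\Vol(\tc).
\]
Now apply Lemma \ref{convex}(1).
\end{proof}

Corollary \ref{cor1} follows because $s\mapsto\Vol(ce^{sF})$ is strictly convex, and so takes each value at most twice.

\section{Counting eigenvalues from the DDtN map}

In this section implicit constants depend only on $\Omega,\e_0,\e_1,T$. The first lemma is proved in Appendix \ref{app1}.

\begin{lem}\label{trace}
Let $c\in\mathfrak B$, and let $w=\sum a_{j,\pm}e^{\pm ik_jt}e_j$ be a finite sum. Then
\[
\|\p_\nu w\|_Y^2\lesssim\sum k_j^2|a_{j,\pm}|^2,\qquad
\|\p_\nu w\|_{H^1(Y)}^2\lesssim\sum(k_j^2+k_j^4)|a_{j,\pm}|^2 .
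\]
\end{lem}

\begin{lem}\label{energy}
For $c\in\mathfrak B$ and $f\in C_0^\infty(Y)$,
\[
\mathcal E_c(f):=\sum_{j,\pm}\big|\langle f,e^{\pm ik_jt}\p_\nu e_j\rangle\big|^2=4\,\Re\langle\Lambda_cf,\p_tf\rangle .
\]
\end{lem}

\begin{proof}
Let $u$ solve \eqref{wave}, and put $u_j=\int ue_jc^{-2}dx$. By Green's formula, $u_j''+k_j^2u_j=-\int_\Gamma f\p_\nu e_j$. Therefore
\[
|(u_j'\pm ik_ju_j)(T_1)|=|\langle f,e^{\pm ik_jt}\p_\nu e_j\rangle| .
\]
Since $u(T_1)\in H_0^1(\Omega)$, it follows that $\mathcal E_c(f)$ is twice the energy $\int(c^{-2}|u_t|^2+|\nabla u|^2)$ at time $T_1$. The time derivative of the energy is $2\Re\int_\Gamma\p_\nu u\,\bar u_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $\chi\in C_0^\infty(0,T_1)$ with $0\le\chi\le1$ and $\chi=1$ on an interval of length $T+\e_1/2$. Let $L\le k_0$ be large integers, with $k_0$ above the threshold in the definition of observability. For $k>k_0$, consider
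\[
w=\sum_{k_0<k_j\le k}a_je^{ik_jt}e_j,\qquad A^2=\sum k_j^4|a_j|^2,\qquad f=\chi\,\p_\nu w .
\]
The $e_j$ are smooth near $\Gamma$, so $f\in C_0^\infty(Y)$. By Lemma \ref{trace}, $\|f\|_{H^1(Y)}\lesssim A$.

\medskip
Step 1. We show that $f$ leaves energy in both media. Integrate by parts in time, and use observability for $w_t$ and Lemma \ref{trace}:
\[
|\langle f,\p_\nu w_{tt}\rangle|
=\Big|\int_Y\chi|\p_\nu w_t|^2+\chi'\p_\nu w\,\overline{\p_\nu w_t}\Big|
\ge\frac{A^2}{K}-\frac{CA^2}{k_0}\ge\frac{A^2}{2K}
\]
for large $k_0$. By the Cauchy--Schwarz inequality, the left side is at most $A\,\mathcal E_c(f)^{1/2}$. So $\mathcal E_c(f)\ge A^2/(4K^2)$. Lemma \ref{energy} and \eqref{norms} give
\begin{equation}\label{lower}
\mathcal E_{\tc}(f)\ge\frac{A^2}{4K^2}-C\|\Lambda_c-\Lambda_{\tc}\|_*A^2\ge\frac{A^2}{8K^2},
\end{equation}
if $C_0$ is large enough.

\medskip
Step 2. We claim that the terms of $\mathcal E_{\tc}(f)$ whose frequency $\pm\tilde k_j$ lies outside $(0,k+L]$ add up to at most $CA^2/L^2$. By duality it suffices to prove $|\langle f,\p_\nu\tilde w\rangle|\lesssim A/L$ for finite sums $\tilde w=\sum b_{j,\pm}e^{\pm i\tilde k_jt}\tilde e_j$ over such frequencies, with $\sum|b_{j,\pm}|^2=1$.

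For integers $m,n$, let $w_m$ and $\tilde w_n$ be the parts of $w$ and $\tilde w$ with frequencies in $[m,m+1)$ and $[n,n+1)$. Let $A_m^2$ and $B_n^2$ be the corresponding parts of $A^2$ and $\sum|b_{j,\pm}|^2$. Only pairs with $m\ge k_0$ and $|m-n|\ge L-1$ occur. For $0\le q\le3$, Lemma \ref{trace} gives
\[
\|\p_t^q(e^{-imt}\p_\nu w_m)\|_Y\lesssim A_m/m,\qquad
\|\p_t^q(e^{-int}\p_\nu\tilde w_n)\|_Y\lesssim(|n|+1)B_n .
\]
Three integrations by parts against $e^{i(m-n)t}$ yield
\[
|\langle\chi\p_\nu w_m,\p_\nu\tilde w_n\rangle|\lesssim\frac{|n|+1}{m\,|m-n|^3}A_mB_n\lesssim\frac{A_mB_n}{|m-n|^2}.
\]
Summing by Young's inequality proves the claim.

\medskip
Step 3. Choose $L$ so that the bound of Step 2 is smaller than the right side of \eqref{lower}. Then the linear map
\[
w\longmapsto\big(\langle f,e^{i\tilde k_jt}\p_\nu\tilde e_j\rangle\big)_{\tilde k_j\le k+L}
\]
is injective. Thus $N_c(k)-N_c(k_0)\le N_{\tc}(k+L)$ for all $k>k_0$, with $L$ and $k_0$ independent of $k$. By \eqref{weyl}, $\Vol(c)\le\Vol(\tc)$.

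In the first case of the theorem, we may exchange $c$ and $\tc$ and apply Lemma \ref{convex}(1). In the second case, Lemma \ref{convex}(2) applies with $q=d$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Assume that $\|R_c(k)-R_{\tc}(k)\|<2$ for $k\ge k_*>0$. On $H^1(\Omega)$ define
\[
q_k(u)=\int_\Omega|\nabla u|^2-k^2c^{-2}|u|^2,\qquad q_k^\pm(u)=q_k(u)\pm k\|u\|_\Gamma^2 .
\]
We couple the two media by the Hermitian form
\[
Q_k(u,\tu)=q_k(u)-\tilde q_k(\tu)+2\Re\Big(ik\int_\Gamma\tu\,\bar u\Big)
\]
on $H^1(\Omega)\oplus H^1(\Omega)$. It satisfies
\begin{equation}\label{sandwich}
q_k^-(u)-\tilde q_k^+(\tu)\le Q_k(u,\tu)\le q_k^+(u)-\tilde q_k^-(\tu).
\end{equation}
For a form $q$, let $\ind q$ and $\ind_0q$ be the largest dimensions of subspaces on which $q$ is negative definite and negative semidefinite, respectively. Both are finite for $q_k^\pm$ and $\tilde q_k^\pm$.

\medskip
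Step 1. The form $Q_k$ is nondegenerate for $k\ge k_*$. Indeed, a pair $(u,\tu)$ in its kernel solves the two Helmholtz equations, with
\[
\p_\nu u=-ik\tu,\qquad\p_\nu\tu=-iku\qquad\text{on }\Gamma .
\]
So $u$ and $\tu$ have the same datum $g=-ik(u+\tu)$ in \eqref{imp}, and
\[
R_c(k)g=ik(u-\tu)=-R_{\tc}(k)g .
\]
Hence $\|(R_c(k)-R_{\tc}(k))g\|=2\|g\|$. This forces $g=0$, and then $u=\tu=0$.

\medskip
Step 2. We claim that
\begin{equation}\label{index}
\#\{j:k_j<k\}\le\ind_0\tilde q_k^-+\ind q_{k_*}^-\qquad\text{for }k>k_* .
\end{equation}
The form $Q_\lambda$ is represented by $J+C_\lambda$, where $J=\operatorname{diag}(I,-I)$ and $C_\lambda$ is compact and norm continuous in $\lambda$. By Step 1, $J+C_\lambda$ is invertible for $\lambda\in[k_*,k]$.

Take increasing subspaces $X_n\subset H^1(\Omega)$ with $\dim X_n=n$ and dense union. Let $P_n$ be the orthogonal projection onto $X_n\oplus X_n$. It commutes with $J$, and $P_nC_\lambda P_n\to C_\lambda$ in norm, uniformly on $[k_*,k]$. For large $n$, the restriction of $Q_\lambda$ to $X_n\oplus X_n$ is therefore nondegenerate on this whole interval. Its index $\iota_n$ is then independent of $\lambda$.

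For large $n$, the restriction of $q_k^+$ to $X_n$ has index $\ind q_k^+$. The right inequality in \eqref{sandwich} at $k$ and the left one at $k_*$ give
\[
\ind q_k^++(n-\ind_0\tilde q_k^-)\le\iota_n\le\ind q_{k_*}^-+n .
\]
Finally, $q_k^+$ is negative definite on the span of the $e_j$ with $k_j<k$. This proves \eqref{index}.

\medskip
Step 3. Let $0<\e<1$ and $0<\eta<\e_0$. Apply the divergence theorem to $|u|^2\nabla r$, cut off to $\{r<\eta\}$, to get
\[
\|u\|_\Gamma^2\le2\|u\|_{\{r<\eta\}}\|\nabla u\|+C_\eta\|u\|^2 .
\]
For $k\ge C_\eta/\e$ it follows that
\[
\tilde q_k^-(u)\ge(1-\e)\|\nabla u\|^2-k^2\int_\Omega\big(\tc^{-2}+\e+\e^{-1}1_{\{r<\eta\}}\big)|u|^2 .
\]
Thus $\ind_0\tilde q_k^-$ is bounded by a Neumann counting function. Divide \eqref{index} by $k^d$ and use \eqref{weyl}:
\[
\Vol(c)\le(1-\e)^{-d/2}\int_\Omega\big(\tc^{-2}+\e+\e^{-1}1_{\{r<\eta\}}\big)^{d/2}dx .
\]
Letting $\eta\to0$ and then $\e\to0$ gives $\Vol(c)\le\Vol(\tc)$. The reverse inequality follows by symmetry, and Lemma \ref{convex}(1) completes the proof. \qed

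\section{Counting the waves that cross a hypersurface}

Let $c$ be as in Theorem \ref{thm4}, extended by one to $\R^d$. Write $\rho=c^{-2}$, $\trho=\tc^{-2}$ and $h=1/k$.

We choose coordinates $(s,y)\in\R\times\R^{d-1}$ on $\Omega$, and write $s=\phi(x)$ and $\Sigma_s=\{\phi=s\}$. If $c\equiv1$, they are Cartesian. In the simple planar case, fix any point of $\Gamma$. Let $s$ be the initial angle of the geodesic from this point to $x$, and let $y$ be its Euclidean length. In both cases $\phi$ is bounded, and $y$ is a Euclidean isometric coordinate on each $\Sigma_s$. Moreover, a ray of $c$ that crosses $\Sigma_s$ transversally meets it only once.

\begin{prop}\label{cut}
There is $\delta=\delta(\Omega,\e_0,c)\in(0,1)$ such that, for each of these coordinate systems and each $\tc\in\mathfrak B$ satisfying \eqref{close},
\[
\int_{\Sigma_s}\tc^{\,1-d}\,dy\ge\int_{\Sigma_s}c^{1-d}\,dy\qquad\text{for almost every }s .
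\]
\end{prop}

Up to a factor, the right side counts waves that are sent across $\Sigma_s$. The left side bounds the number of independent waves that the medium $\tc$ can carry there. We compare dimensions, so no error of size $\delta$ remains.

\subsection{Estimates for the rough medium}

Let $S_kg=k\tu$, where $\tu$ solves \eqref{imp} for $\tc$. Let $\mathcal G_k\subset L^2(\Gamma)$ be spanned by the eigenfunctions of $-\Delta_\Gamma$ with eigenvalues at most $4k^2$, so that $\dim\mathcal G_k\lesssim k^{d-1}$. Hilbert--Schmidt norms of operators acting on boundary data are taken on $\mathcal G_k$.

\begin{lem}\label{hs}
There is $C=C(\Omega,\tc)$ with the following property. For every $\eta>0$ there are $m\in C^\infty(\bar\Omega)$, with $\inf\trho\le m\le\sup\trho$ and $\|m-\trho\|\le\eta$, and a sequence $k\to\infty$ along which
\[
\|S_k\|_{\HS}^2+\|h\nabla S_k\|_{\HS}^2\le Ck^{d-1},\qquad
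\|(m-\trho)S_k\|_{\HS}^2\le\eta^2k^{d-1}.
\]
\end{lem}

\begin{proof}
We begin with a smoothing estimate of Kato type. Given $F\in L^2(\Omega)$, let $z$ solve $\trho z_{tt}=\Delta z$, with $\p_\nu z+z_t=0$ on $\Gamma$, $z(0)=0$ and $\trho z_t(0)=\bar F$. The energy identity gives $\int_0^\infty\|z_t\|_\Gamma^2dt\lesssim\|F\|^2$. For $\Im k>0$, the transform $\hat z=\int_0^\infty e^{ikt}z\,dt$ solves
\[
-\Delta\hat z-k^2\trho\hat z=\bar F,\qquad(\p_\nu\hat z-ik\hat z)|_\Gamma=0 .
\]
The solution of this problem extends continuously to real $k>0$. There Green's formula gives $\langle S_kg,F\rangle=k\int_\Gamma g\hat z$. By Plancherel's theorem and Fatou's lemma, $\int_0^\infty\|S_k^*F\|^2dk\lesssim\|F\|^2$. Consequently
\begin{equation}\label{kato}
\int_0^\infty\|HS_k\|_{\HS}^2\,dk\lesssim\|H\|_{\HS}^2
\end{equation}
for every Hilbert--Schmidt operator $H$ on $L^2(\Omega)$.

Let $\lambda,L\ge1$ and $\lambda\le k\le2\lambda$. Let $E_L$ be the spectral projection of the Neumann Laplacian for $[0,L^2\lambda^2]$. By the heat kernel bound, its kernel is at most $C(L\lambda)^d$ on the diagonal. Unitarity of $R_{\tc}(k)$ gives $\|\tu\|_\Gamma\le h\|g\|$, so Green's formula yields
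\begin{equation}\label{grad}
\tfrac14L^2\|(I-E_L)S_kg\|^2\le\|h\nabla S_kg\|^2\le C\|S_kg\|^2+h\|g\|^2 .
\end{equation}
For a fixed large $L_0$, this implies $\|S_k\|_{\HS}^2\le2\|E_{L_0}S_k\|_{\HS}^2+Ck^{d-2}$. By \eqref{kato} and \eqref{grad},
\[
\int_\lambda^{2\lambda}\big(\|S_k\|_{\HS}^2+\|h\nabla S_k\|_{\HS}^2\big)dk\lesssim\lambda^d .
\]
Now split $S_k=E_LS_k+(I-E_L)S_k$ with $L$ arbitrary. The same two estimates give
\[
\int_\lambda^{2\lambda}\|(m-\trho)S_k\|_{\HS}^2\,dk\lesssim\big(L^d\|m-\trho\|^2+L^{-2}\big)\lambda^d .
\]
Choose $L$ large, and then choose $m$ by mollifying $\trho$. Chebyshev's inequality provides a suitable $k$ in each interval $[\lambda,2\lambda]$.
\end{proof}

The next estimate is proved in Appendix \ref{app2}.

\begin{lem}\label{collar}
Let $k\ge1$, and let $w\in L^2(\Omega)$ be smooth on $\{0\le r<\e_0\}$ and solve $\Delta w+k^2w=0$ there. With $C=C(\Omega,\e_0)$,
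\[
\int_{r<\e_0/2}|\nabla w|^2+k^2|w|^2\le C\big(\|\p_\nu w\|_\Gamma^2+k^2\|w\|_\Gamma^2+\|w\|_\Omega^2\big).
\]
\end{lem}

\subsection{A space of waves with positive flux}

We use the semiclassical calculus and defect measures as in \cite{Z}, and write $\Op$ for Weyl quantization. Let $P=-h^2\Delta-\rho$ on $\R^d$. Its rays are the solutions of $\dot x=\xi$, $\dot\xi=\nabla\rho/2$ with $|\xi|^2=\rho$. Since $c$ is smooth and non-trapping, we have two standard facts; see \cite{DZ}. The resolvents $(P\mp i0)^{-1}$ are $O(h^{-1})$ from $L^2_{\rm comp}$ to $L^2_{\rm loc}$. They propagate semiclassical wave front sets only forward, respectively backward, along rays.

Let $\chi=\chi_0(r)$, where $\chi_0$ is smooth and nondecreasing, vanishes on $[0,\e_0/8]$, and equals one on $[\e_0/4,\infty)$. With $n=\nabla\phi/|\nabla\phi|$, define the flux of $v=S_kg$ by
\begin{equation}\label{flux}
\mathcal F_s(v)=\Im\int_{\Sigma_s}\chi\,\bar v\,h\p_nv\,dy=\int_{\phi<s}\nabla\chi\cdot\Im(\bar v\,h\nabla v)\,dx .
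\end{equation}
The two expressions agree because $v\in H^2_{\rm loc}$ and $\Im(\bar v\nabla v)$ is divergence free. Put
\[
\gamma=(2\pi)^{1-d}\omega_{d-1},\qquad A(s)=\gamma\int_{\Sigma_s\cap\Omega_{\e_0/4}}\rho^{(d-1)/2}dy .
\]

\begin{lem}\label{beams}
There are $a>0$ and $\delta\in(0,1)$ depending only on $\Omega,\e_0,c$, and $\tau>0$ depending also on $\chi$, such that \eqref{close} implies the following. Fix $s$ and $\e,\sigma>0$. For all large $k$ there is a subspace $\mathcal W\subset\mathcal G_k$ with $\dim\mathcal W\ge(A(s)-\e)k^{d-1}$, such that $\mathcal F_s(S_kg)\ge a\|g\|^2$ for every $g\in\mathcal W$ satisfying
\begin{equation}\label{constraint}
\|(h+1_{\{|\phi-s|<\sigma\}})S_kg\|_\Omega\le\tau\|g\| .
\end{equation}
\end{lem}

\begin{proof}
Step 1. We construct solutions for the background. Take a smooth function $0\le\beta(y,\zeta)\le1$, compactly supported in
\[
\{(y,\zeta):(s,y)\in\Omega_{\e_0/4},\ |\zeta|^2<\rho(s,y)\},
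\]
and equal to one on all of this set but a part of small measure. The spectral subspace of $\Op(\beta)$ for $[1/2,\infty)$ then has dimension at least $(A(s)-\e)k^{d-1}$ for large $k$, by the semiclassical Weyl law. Its elements $\psi$ are uniformly microlocalized in $\supp\beta$.

Let $\mathcal R$ be the union of the rays that cross $\Sigma_s$ over $\supp\beta$ in the direction of increasing $\phi$. These crossings are transversal. Geometric optics therefore gives a function $V^0$ near $\Sigma_s$, linear in $\psi$ and microlocalized on $\mathcal R$, with $PV^0=0$ and $V^0|_{\Sigma_s}=\psi$ modulo $O(h^\infty)\|\psi\|$. Let $\vartheta(\phi)$ increase from $0$ to $1$ within this neighborhood, and set
\[
V=\big((P-i0)^{-1}-(P+i0)^{-1}\big)[P,\vartheta]V^0 .
\]
Then $PV=0$ in $\R^d$, and $V$ is microlocalized on $\mathcal R$. By propagation of singularities, the two resolvent terms equal $\vartheta V^0$ and $(\vartheta-1)V^0$ near $\Sigma_s$, so that $V=V^0$ there, modulo $O(h^\infty)\|\psi\|$. Hence $\|V\|_B$ is comparable to $\|\psi\|$ for each open ball $B\supset\bar\Omega$. We fix one such ball. From now on, $C$ depends only on $\Omega,\e_0,c$.

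Every ray in $\mathcal R$ reaches depth $\e_0/4$. By convexity, it meets $\Gamma$ with $|\xi\cdot\nu|\ge\e_0/(4\operatorname{diam}\Omega)$. On this fixed set $P$ is strictly hyperbolic with respect to $\Gamma$. The microlocal energy estimate gives, for small $h$,
\begin{equation}\label{bdry}
\|V\|_\Gamma+\|h\p_\nu V\|_\Gamma\le C\|V\|_B .
\end{equation}
The function $hV$ solves \eqref{imp} with datum $h\p_\nu V-iV$. This datum is microlocalized in the unit ball bundle of $\Gamma$, so it differs by $O(h^\infty)\|V\|_B$ from its projection $g_V$ onto $\mathcal G_k$.

Let $T_B$ bound the time that a ray spends in $\bar B$. We shall prove that, for large $k$,
\begin{equation}\label{goal}
\mathcal F_s(S_kg_V)\ge(2T_B)^{-1}\|V\|_B^2\quad\text{whenever $g_V$ satisfies \eqref{constraint}.}
\end{equation}
Applied to $g_V=0$, this shows that $V\mapsto g_V$ is injective. By \eqref{bdry}, its range is the required space $\mathcal W$.

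\medskip
Step 2. Suppose that \eqref{goal} fails along a sequence $k\to\infty$, with $\|V\|_B=1$. Put $v=S_kg_V$ and $w=h(v-V)$. By \eqref{close}, \eqref{bdry} and \eqref{constraint},
\[
\|\p_\nu w-ikw\|_\Gamma=o(1),\quad\|\p_\nu w+ikw\|_\Gamma\le C\delta+o(1),\quad\|w\|_\Omega\le C\tau+o(1).
\]
Take $\tau\le\delta$, and let $D=\{0<r<\e_0/2\}$. Lemma \ref{collar} gives
\[
\|v-V\|_D+\|h\nabla(v-V)\|_D\le C\delta+o(1).
\]
After passing to a subsequence, $V$ has a defect measure $\mu$ over $\R^d$, and $v$ has a defect measure $\tilde\mu$ over $D$. Over $D$ both are carried by $|\xi|=1$ and are invariant under straight line motion. The total variation measure $|\tilde\mu-\mu|$ is also invariant there, and its mass is at most $C\delta$.

Since $r$ is concave, $\chi$ has total variation at most $2$ along any line. Averaging over the motion for $|t|<\e_0/8$, which keeps $\supp\nabla\chi$ in $D$, we obtain
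\begin{equation}\label{tv}
\int|\xi\cdot\nabla\chi|\,d|\tilde\mu-\mu|\le C\delta .
\end{equation}
This constant does not depend on the steepness of $\chi$.

\medskip
Step 3. By \eqref{constraint} and \eqref{bdry}, the mass of $\tilde\mu$ over $\Sigma_s$ is at most $C\tau^2$. Passing to the limit in the second expression in \eqref{flux} and using \eqref{tv}, we find
\[
\liminf\mathcal F_s(v)\ge\int_{\phi<s}\xi\cdot\nabla\chi\,d\mu-C\delta-C\|\nabla\chi\|_\infty\tau^2 .
\]
The measure $\mu$ is invariant and is carried by $\mathcal R$. So $d\mu=dt\,d\mu_0$ for a measure $\mu_0$ on the set of these rays. The mass of $\mu$ over $\bar B$ is at least one, and hence the mass of $\mu_0$ is at least $1/T_B$.

Each ray of $\mathcal R$ lies in $\{\phi<s\}$ exactly between its entry into $\Omega$, where $\chi=0$, and its single crossing of $\Sigma_s$, where $\chi=1$. The last integral therefore equals the mass of $\mu_0$. Choose $\delta$ small, and then $\tau$ small. We get $\liminf\mathcal F_s(v)>(2T_B)^{-1}$, a contradiction.
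\end{proof}

\subsection{Proof of Proposition \ref{cut}}

Take $\delta$ from Lemma \ref{beams}. Fix a small $\e>0$ and choose $\chi$ supported in $\{r\ge\e_0/4-\e\}$. Let $\tau$ be as in Lemma \ref{beams}, and put $\sigma=\e\tau^2$. Take $m$ and the sequence of frequencies from Lemma \ref{hs}, with $\eta=\e^3$. Below, $C$ may depend on $\tc$ and $\phi$, but not on $\e$ or $k$.

\medskip
Step 1. Choose a smooth compactly supported function $0\le b(s,y,\zeta)\le1$ such that
\begin{gather*}
b=1\ \text{ near }\{(s,y)\in\supp\chi,\ |\zeta|^2\le m+\e\},\\
\supp b\subset\{r>\e_0/4-2\e,\ |\zeta|^2<m+2\e\}.
\end{gather*}
Let $B_s=\Op(b(s,\cdot,\cdot))$ act on $L^2(\R^{d-1})$, and let $\Pi_s$ be its spectral projection for $[1-\e,\infty)$. Since $\|B_s\|_{\HS}^2=(2\pi h)^{1-d}\int b^2\,dy\,d\zeta$, the rank of $\Pi_s$ is at most $\tilde A_\e(s)k^{d-1}$, where
\[
\tilde A_\e(s)=\frac{\gamma}{(1-\e)^2}\int_{\Sigma_s\cap\Omega_{\e_0/4-2\e}}(m+2\e)^{(d-1)/2}dy .
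\]
Also, by the spectral theorem,
\begin{equation}\label{proj}
\|\psi\|\le\e^{-1}\|(I-B_s)\psi\|\qquad\text{if }\Pi_s\psi=0 .
\end{equation}

The Euclidean length of a covector $\xi$ is at least that of its restriction $\zeta$ to $\Sigma_s$. So the symbol $(1-b)\chi/(|\xi|^2-m)$ is smooth and bounded by $\e^{-1}$, and all its derivatives are $O((1+|\xi|)^{-2})$. Its quantization has norm at most $\e^{-1}+o(1)$. For $v=S_kg$, apply it to the equation $(-h^2\Delta-m)v=(\trho-m)v$, cut off near $\supp\chi$. This gives, uniformly in $g$,
\begin{equation}\label{ell}
\int\|(I-B_s)(\chi v)|_{\Sigma_s}\|^2ds\le C\e^{-2}\|(\trho-m)v\|^2+o(1)\|v\|^2 .
\end{equation}

\medskip
Step 2. Let $\alpha_1(s)$, $\alpha_2(s)$, $\alpha_3(s)$ be the Hilbert--Schmidt norms of the maps that send $g\in\mathcal G_k$ to
\[
(h\nabla S_kg)|_{\Sigma_s\cap\supp\chi},\qquad(I-B_s)(\chi S_kg)|_{\Sigma_s},\qquad(h+1_{\{|\phi-s|<\sigma\}})S_kg ,
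\]
respectively. By Lemma \ref{hs}, \eqref{ell} and Fubini's theorem, for large $k$ in our sequence,
\begin{equation}\label{alphas}
\int\alpha_1^2ds\le Ck^{d-1},\quad\int\alpha_2^2ds\le C\e^4k^{d-1},\quad\int\alpha_3^2ds\le C\sigma k^{d-1}.
\end{equation}

Fix $s$. The third map has at most $\alpha_3^2/\tau^2$ singular values greater than $\tau$. So \eqref{constraint} holds on a subspace of at most this codimension. Intersect it with $\mathcal W$, and impose $\Pi_s(\chi S_kg)|_{\Sigma_s}=0$. The resulting space $\mathcal W'$ satisfies
\[
\dim\mathcal W'\ge(A(s)-\e-\tilde A_\e(s))k^{d-1}-\alpha_3^2/\tau^2 .
\]
Sum the inequality $a\|g\|^2\le\mathcal F_s(S_kg)$ over an orthonormal basis of $\mathcal W'$. The first expression in \eqref{flux}, \eqref{proj} and the Cauchy--Schwarz inequality give $a\dim\mathcal W'\le\e^{-1}\alpha_1\alpha_2$. Hence, for every $s$,
\[
(A(s)-\tilde A_\e(s))_+\le\e+\liminf_k\,k^{1-d}\Big(\frac{\alpha_1\alpha_2}{a\e}+\frac{\alpha_3^2}{\tau^2}\Big).
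\]
By Fatou's lemma and \eqref{alphas}, $\int(A-\tilde A_\e)_+ds\le C\e$.

As $\e\to0$, the functions $m$ stay bounded and tend to $\trho$ in $L^2$. So $\tilde A_\e$ tends to $\gamma\int_{\Sigma_s\cap\Omega_{\e_0/4}}\trho^{(d-1)/2}dy$ in $L^1(ds)$. Since $\rho=\trho$ outside $\Omega_{\e_0/4}$, the proposition follows. \qed

\subsection{Proof of Theorem \ref{thm4}}

We use the notation of Lemma \ref{convex}. Since $\delta<2$, Theorem \ref{thm3} gives $m_d=0$. If $c\equiv1$, integrating Proposition \ref{cut} in $s$ gives $m_{d-1}\ge0$.

In the simple planar case, apply the proposition at every point of $\Gamma$. It says that $c/\tc-1$ has a nonnegative integral, with respect to the length element $c^{-1}|dx|$, along almost every geodesic. Santal\'o's formula then gives $m_1=\int(c/\tc-1)c^{-2}dx\ge0$.

In both cases Lemma \ref{convex}(2), with $p=d$ and $q=d-1$, shows that $\tc=c$. \qed

\section{Appendix}

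\subsection{The DDtN map on $\mathfrak B$ and proof of Lemma \ref{trace}}\label{app1}

We use two results of \cite{LLT} for the constant speed. First, for $f\in H^1_0(Y)$ the solution $u^0$ of \eqref{wave} with $c\equiv1$ has finite energy and $\p_\nu u^0\in L^2(Y)$, with continuous dependence on $f$. Second, if $z_{tt}-\Delta z=F$ and $z|_\Gamma=0$, then
\begin{equation}\label{hidden}
\|\p_\nu z\|_Y\lesssim\|\nabla z(0)\|+\|z_t(0)\|+\|F\|_{(0,T_1)\times\Omega}.
\end{equation}

Let $\theta$ be a smooth cutoff, equal to one near $\Gamma$ and supported in $\{r<\e_0/2\}$. For $c\in\mathfrak B$, the solution of \eqref{wave} is $\theta u^0+u^1$. Here $u^1$ is the finite energy solution with zero initial and boundary data and source $[\Delta,\theta]u^0\in L^2$. Applying \eqref{hidden} to $\theta u^1$ shows that $\Lambda_c$ is bounded.

Now let $w$ be as in Lemma \ref{trace}. Its energy is $E(w)=2\sum k_j^2|a_{j,\pm}|^2$. By Poincar\'e's inequality and because $c=1$ for $r<\e_0$,
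\[
\|w\|_{H^1(\Omega)}^2+\|w_t\|_{\{r<\e_0\}}^2\lesssim E(w),
\]
with a constant independent of $c$. The first estimate follows from \eqref{hidden} with $z=\theta w$. Applied to $w_t$, it also bounds $\p_t\p_\nu w$.

For $r<\e_0$ we have $\Delta w=w_{tt}$, so elliptic regularity gives
\[
\|w\|_{H^2(r<\e_0/2)}^2\lesssim E(w)+E(w_t).
\]
Let $X$ be a smooth vector field tangent to $\Gamma$ and supported in $\{r<\e_0/2\}$. Apply \eqref{hidden} with $z=Xw$ and $F=[X,\Delta]w$. Since $\p_\nu Xw=X\p_\nu w+O(|\p_\nu w|)$ on $\Gamma$, we get $\|X\p_\nu w\|_Y^2\lesssim E(w)+E(w_t)$. Finitely many such fields span $T\Gamma$, and the second estimate follows. \qed

\subsection{Proof of Lemma \ref{collar}}\label{app2}

Take a smooth function $G$ with $G''>0$ on $[0,0.9\e_0)$ and $G=0$ on $[0.9\e_0,\infty)$, and put $\psi=G(r)$. Since $\Gamma$ is positively curved,
\[
\nabla^2\psi=G''\,\nabla r\otimes\nabla r+G'\,\nabla^2r
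\]
is nonnegative, and it is positive definite on $\{r\le0.8\e_0\}$. On $\Gamma$ we have $\nabla\psi=|G'(0)|\nu$. Multiply the equation by $2\nabla\psi\cdot\nabla\bar w+\bar w\Delta\psi$ and integrate the real part. This gives the Rellich--Morawetz identity
\begin{align*}
2\int_\Omega\nabla^2\psi(\nabla w,\nabla\bar w)={}&\frac12\int_\Omega|w|^2\Delta^2\psi+|G'(0)|\int_\Gamma\big(|\p_\nu w|^2+k^2|w|^2-|\nabla_\Gamma w|^2\big)\\
&+\int_\Gamma\Big(\Delta\psi\,\Re(\bar w\p_\nu w)-\frac12|w|^2\p_\nu\Delta\psi\Big).
\end{align*}
Dropping the tangential gradient, we obtain the stated bound for $\int_{r<0.8\e_0}|\nabla w|^2$. Next let $\theta\ge0$ be smooth, equal to one for $r\le\e_0/2$, and supported in $\{r<0.8\e_0\}$. Multiplying the equation by $\theta\bar w$ gives
\[
k^2\int_\Omega\theta|w|^2=\int_\Omega\theta|\nabla w|^2-\frac12\int_\Omega|w|^2\Delta\theta-\Re\int_\Gamma\bar w\p_\nu w ,
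\]
which bounds the remaining term. \qed

\begin{thebibliography}{99}

\bibitem{BNR} L.\,Bandara, M.\,Nursultanov and J.\,Rowlett. Eigenvalue asymptotics for weighted Laplace equations on rough Riemannian manifolds with boundary, Ann. Sc. Norm. Super. Pisa Cl. Sci., 22(2021), 1843-1878.

\bibitem{BZ} G.\,Bao and H.\,Zhang. Sensitivity analysis of an inverse problem for the wave equation with caustics, J. Amer. Math. Soc., 27(2014), 953-981. Numbering as in arXiv:1211.6220.

\bibitem{BZ2} G.\,Bao and H.\,Zhang. Stability for the lens rigidity problem, Arch. Ration. Mech. Anal., 225(2017), 1127-1160.

\bibitem{BLR} C.\,Bardos, G.\,Lebeau and J.\,Rauch. Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, SIAM J. Control Optim., 30(1992), 1024-1065.

\bibitem{B87} M.\,Belishev. An approach to multidimensional inverse problems for the wave equation, Dokl. Akad. Nauk SSSR, 297(1987), 524-527.

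\bibitem{BS} M.\,Sh.\,Birman and M.\,Z.\,Solomyak. Quantitative Analysis in Sobolev Imbedding Theorems and Applications to Spectral Theory, Amer. Math. Soc. Transl. Ser. 2, 114, 1980.

\bibitem{Croke} C.\,Croke. Rigidity and the distance between boundary points, J. Differential Geom., 33(1991), 445-464.

\bibitem{DE} B.\,Dehman and S.\,Ervedoza. Observability estimates for the wave equation with rough coefficients, C. R. Math. Acad. Sci. Paris, 355(2017), 499-514.

\bibitem{DZ} S.\,Dyatlov and M.\,Zworski. Mathematical Theory of Scattering Resonances, Graduate Studies in Mathematics 200, Amer. Math. Soc., 2019.

\bibitem{LV} E.\,Lakshtanov and B.\,Vainberg. Sharp Weyl law for signed counting function of positive interior transmission eigenvalues, SIAM J. Math. Anal., 47(2015), 3212-3234.

\bibitem{LLT} I.\,Lasiecka, J.\,L.\,Lions and R.\,Triggiani. Non homogeneous boundary value problems for second order hyperbolic operators, J. Math. Pures Appl., 65(1986), 149-192.

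\bibitem{LO} S.\,Liu and L.\,Oksanen. A Lipschitz stable reconstruction formula for the inverse problem for the wave equation, Trans. Amer. Math. Soc., 368(2016), 319-335.

\bibitem{SU05} P.\,Stefanov and G.\,Uhlmann. Stable determination of generic simple metrics from the hyperbolic Dirichlet-to-Neumann map, Int. Math. Res. Not., 17(2005), 1047-1061.

\bibitem{SUV} P.\,Stefanov, G.\,Uhlmann and A.\,Vasy. On the stable recovery of a metric from the hyperbolic DN map with incomplete data, Inverse Probl. Imaging, 10(2016), 1141-1147.

\bibitem{Z} M.\,Zworski. Semiclassical Analysis, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\bibitem{Surf} Local and global lens rigidity and tensor tomography on Riemannian surfaces, preprint, arXiv:2612.40316.

\end{thebibliography}
\end{document}
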